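\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fG}{\mathfrak G}

\title[Abundance for smooth proper formal schemes]{Abundance for smooth proper formal schemes with numerically trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a smooth proper formal scheme over a complete discrete valuation ring of residue characteristic $p>0$ has torsion canonical bundle as soon as the canonical divisor of its special fiber is numerically trivial. The formal scheme need not be algebraizable, and the special fiber need not be projective.
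\end{abstract}
\maketitle

\section{Introduction}
A numerically trivial canonical bundle on a complex projective manifold is torsion \cite[Theorem~8.2]{Kaw85}. This is the first case of the abundance conjecture. In characteristic $p>0$, it was proved for smooth projective varieties by Ejiri~\cite{Eji21} under an assumption on the fibers of the Albanese morphism, and by Fan--Zhang~\cite[Theorem~1.1]{FZ26} in general. Both papers allow strongly $F$-regular pairs, and both need a polarization.

A general deformation of such a variety may carry no polarization, so one asks whether the canonical bundle remains torsion on it. In characteristic zero it does, thanks to the degeneration of the Hodge--de~Rham spectral sequence \cite[Th\'eor\`eme~5.5]{Del68}. For arbitrary compact complex manifolds it does not: a trivial canonical bundle can deform to one of infinite order (\cite{Uen80}, see \cite[Remark~7.1]{Cat04}). In characteristic $p$ the spectral sequence need not degenerate, and a trivial canonical bundle can become non-trivial, as it does for Enriques surfaces in characteristic two \cite{Lie15}. The deformation theory of Calabi--Yau varieties has therefore been developed under cohomological hypotheses \cite{ESB05, BT24}.

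We answer the question with no hypothesis on the cohomology and no polarization, even on the special fiber.

\begin{thm}\label{thm:main}
Let $R$ be a complete Noetherian local ring whose residue field $k$ is algebraically closed of characteristic $p>0$, and assume that $R[1/p]$ is reduced. Let $\fX$ be a smooth proper formal scheme over $R$ with connected special fiber $X$. If $K_X$ is numerically trivial, then $\omega_{\fX/R}^{\otimes N}\cong\cO_{\fX}$ for some $N>0$.
\end{thm}

The assumption on $R[1/p]$ holds if $R$ is reduced, and also if $pR=0$. We do not treat the remaining base rings. The case $R=k$ extends the smooth case of the results of \cite{Eji21, FZ26} to proper varieties. Taking for $\fX$ the miniversal deformation of $X$ in characteristic $p$ \cite{Sch68}, or a formal model of a rigid space, we obtain the following.

\begin{cor}\label{cor:main}
Let $X$ be a smooth proper variety over $k$ with $K_X\equiv0$.
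\begin{enumerate}
\item[\rm(1)] There is an $N>0$ such that $\omega^{\otimes N}_{X'/\Lambda}$ is trivial for every deformation $X'$ of $X$ over every Artinian local $k$-algebra $\Lambda$ with residue field $k$.
\item[\rm(2)] A smooth proper rigid analytic space over a complete discretely valued field that has good reduction $X$ has torsion canonical bundle.
\end{enumerate}
\end{cor}

Some condition on the reduction is needed in (2). A diagonal non-archimedean Hopf surface \cite{Vos91} has a non-zero effective anti-canonical divisor, although its canonical bundle has degree zero on every curve.

Let us outline the proof when $R$ is a discrete valuation ring. We first show that an abelian variety $A$ acts on $X$ in such a way that only finitely many algebraically trivial line bundles on $X$ become trivial under an orbit map $A\to X$ (Proposition~\ref{prop:aut}). The group $A$ acts trivially on $H^1(X,T_X)$, so its points of order prime to $p$ lift to automorphisms of $\fX$. These points are dense in $A$, and this yields a flat proper formal group $\fG$ acting on $\fX$, whose reduced special fiber is $A$. Semicontinuity then shows that only finitely many deformations of $\cO_X$ to $\fX$ become trivial under an orbit map $\fG\to\fX$. All sufficiently divisible powers of $\omega_{\fX/R}$ belong to this finite set, so two of them coincide.

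For projective $X$, Proposition~\ref{prop:aut} follows from \cite{FZ26}. The idea of twisting a line bundle by the Poincar\'e bundle in order to produce automorphisms comes from that paper. The combination of Frobenius traces with multiplication maps follows \cite[\S4]{Eji21}, and the passage from numerical flatness to isotriviality follows Cao~\cite{Cao19} and Patakfalvi--Zdanowicz~\cite{PZ19}. In the absence of an ample divisor we work with one step of a Harder--Narasimhan filtration instead of a complete linear system. The averaging used to lift automorphisms is standard in equivariant deformation theory (cf.~\cite{Rim80}), and the density of torsion points is a classical tool in the specialization of Picard varieties.

\section{Preliminaries}
\subsection{Notation and conventions}\label{ss:notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are integral and separated. An open subset is \emph{big} if its complement has codimension at least two. We often write line bundles additively.

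Let $X$ be a smooth proper variety over $k$. The functors $\Aut_X$ and $\Pic_X$ are group schemes locally of finite type \cite{MO67, Art69}, and $(\Pic^0_X)_{\rm red}$ is an abelian variety. A line bundle is \emph{numerically trivial} if it has degree zero on every curve. Equivalently, some positive multiple of it lies in $\Pic^0_X$ \cite[XIII, Th\'eor\`eme~4.6]{SGA6}.

We write $F$ for the absolute Frobenius morphism and $T_e:F^e_*\omega_X^{1-p^e}\to\cO_X$ for the trace map. For a line bundle $L$ it induces a $p^{-e}$-linear map
$$
T_e:H^0(X,p^eL-(p^e-1)K_X)\to H^0(X,L),
$$
and we have $T_{e+e'}=T_e\circ T_{e'}$ and $T_e(u^{p^e}w)=uT_e(w)$. Since $X$ is smooth, every non-zero coherent ideal $\mathfrak c$ satisfies
\begin{equation}\label{eq:sfr}
T_e\bigl(F^e_*(\mathfrak c\cdot\omega_X^{1-p^e})\bigr)=\cO_X\qquad\text{for }e\gg0,
\end{equation}
and for $\mathfrak c=\cO_X$ this holds for all $e$.

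Let $C$ be a smooth curve, $f:X\times C\to C$ the projection and $\mathcal L$ a line bundle on $X\times C$. The trace of the relative Frobenius morphism gives an $\cO_C$-linear map
\begin{equation}\label{eq:reltrace}
f_*\bigl(\mathcal L^{p^e}\otimes\omega_X^{1-p^e}\bigr)\to F^{e*}f_*\mathcal L,
\end{equation}
which is $w\mapsto T_e(w)\otimes1$ on the geometric generic fiber.

A smooth (resp.\ flat) proper formal scheme over $(R,\mathfrak m)$ is a compatible system of smooth (resp.\ flat) proper schemes over the rings $R_m:=R/\mathfrak m^{m+1}$.

\subsection{Numerically flat vector bundles on curves}
Let $C$ be a smooth projective curve over $k$. By a \emph{cover} of $C$ we mean a finite surjective morphism from a smooth projective curve. Quotients, extensions, tensor products and pullbacks of nef vector bundles are nef. If $\mathcal E$ and $\mathcal F^\vee$ are nef and $\mathcal N$ is a line bundle of positive degree, then
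\begin{equation}\label{eq:hom}
\mathrm{Hom}(\mathcal N\otimes\mathcal E,\mathcal F)=0,
\end{equation}
because a non-zero image would have both positive and non-positive degree. A vector bundle is \emph{numerically flat} if it is nef of degree zero.

\begin{lem}\label{lem:HN}
Let $\mathcal E$ be a vector bundle on $C$ and let $\mathcal U\subseteq\mathcal E$ be a non-zero subsheaf. After pulling back to a cover and twisting by a line bundle, there are subbundles $\mathcal V'\subset\mathcal V\subseteq\mathcal E$ such that $\mathcal U\subseteq\mathcal V$, $\mathcal U\not\subseteq\mathcal V'$, and both $\mathcal V$ and $(\mathcal E/\mathcal V')^\vee$ are nef.
\end{lem}
\begin{proof}
After a Frobenius pullback, the graded pieces of the Harder--Narasimhan filtration of $\mathcal E$ are strongly semistable \cite[Theorem~2.7]{Lan04}, and they remain so on every cover. Let $\mathcal V$ be the first step that contains $\mathcal U$, and let $\mathcal V'$ be the preceding one. After a further cover and a twist, $\mathcal V/\mathcal V'$ has degree zero. The pieces of $\mathcal V$ then have non-negative slopes, and those of $\mathcal E/\mathcal V'$ have non-positive slopes. A strongly semistable bundle of non-negative slope is nef \cite{Miy87}, so the lemma follows.
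\end{proof}

\begin{lem}\label{lem:tannaka}
Let $\mathcal B=\bigoplus_{m\ge0}\mathcal B_m$ be a graded $\cO_C$-algebra with $\mathcal B_0=\cO_C$ that is generated by $\mathcal B_1$. Suppose that every $\mathcal B_m$ is a numerically flat vector bundle. Then, after replacing $C$ by a cover, the generic fiber of $\mathcal B$ is isomorphic to $B\otimes_kk(C)$ for a graded $k$-algebra $B$.
\end{lem}
\begin{proof}
Numerically flat bundles form a neutral Tannakian category \cite{Lan11}. The Tannakian subcategory generated by $\mathcal B_1$ contains all the $\mathcal B_m$, and its group is of finite type. It has two fiber functors over $k(C)$: the generic fiber, and the fiber at a closed point tensored with $k(C)$. The tensor isomorphisms between them form a torsor under that group \cite[Theorem~3.2]{DM82}. This torsor has a point over a finite extension of $k(C)$, and such a point respects the multiplication maps of $\mathcal B$.
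\end{proof}

\section{Automorphisms of proper varieties with numerically trivial canonical divisor}
In this section $X$ is a smooth proper variety over $k$ with $K:=K_X\equiv0$. We put
$$
A:=(\Aut^0_X)_{\rm red}\qquad\text{and}\qquad P:=(\Pic^0_X)_{\rm red}.
$$

\begin{lem}\label{lem:bir}
\textup{(1)} Over any extension field of $k$, a birational self-map of $X$ restricts to an isomorphism between big open subsets.

\textup{(2)} $A$ is an abelian variety.
\end{lem}
\begin{proof}
(1) We may assume that the field is algebraically closed. Resolve the map by birational morphisms $p_1,p_2:W\to X$ from a normal projective variety. As $X$ is smooth, $K_W\sim p_i^*K+E_i$, where $E_i\ge0$ and the components of $E_i$ are exactly the $p_i$-exceptional divisors. The divisor $E_1-E_2$ is Cartier and numerically trivial. The negativity lemma \cite[\S2.3]{Bir16}, applied to $p_1$ and to $p_2$, gives $E_1=E_2$. Hence neither the map nor its inverse contracts a divisor.

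(2) Otherwise $A$ contains $\mathbb G_a$ or $\mathbb G_m$ by Chevalley's theorem, so $X$ is ruled \cite{Mat63}. Then there is a birational morphism $Z\times\mathbb P^1\to X$ with $Z$ smooth. By the ramification formula, $K$ has degree at most $-2$ on a general $\{z\}\times\mathbb P^1$, which is absurd.
\end{proof}

Next we set up a substitute for a polarization. By Chow's lemma there is a birational morphism $\pi:Y\to X$ from a normal projective variety. It is an isomorphism over a big open subset $X^\circ\subseteq X$. Let $H$ be an ample line bundle on $Y$, and let $L$ be the line bundle on $X$ that agrees with $H$ on $X^\circ$. Fix an algebraically closed field $\kappa\supseteq k$. For $j\ge1$ and a numerically trivial line bundle $N$ on $X_\kappa$, set
$$
V(j,N):=H^0(Y_\kappa,jH+\pi^*N)\subseteq H^0(X_\kappa,jL+N).
$$
Fujita's vanishing theorem \cite{Fuj83} states that, for a coherent sheaf $\mathcal F$ on a projective variety and an ample $H$, there is a $j_0$ such that $\mathcal F\otimes\cO(jH+D)$ has no higher cohomology for all $j\ge j_0$ and all nef $D$. After replacing $H$ by a multiple, we may therefore assume the following for all $j\ge1$ and all numerically trivial $N,N'$ on $X_\kappa$:
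\begin{enumerate}
\item[(h1)] $H+\pi^*N$ is very ample and has no higher cohomology;
\item[(h2)] $V(1,N)\cdot V(j,N')=V(j+1,N+N')$;
\item[(h3)] $V(j,N)\subseteq T_1\bigl(V(pj,\,pN-(p-1)K)\bigr)$.
\end{enumerate}
Condition (h1) is standard, and (h2) follows by applying Fujita's theorem to the ideal of the diagonal of $Y\times Y$. For (h3), extend $T_1$ to rational sections. The image of $F_*\pi^*\omega_X^{1-p}$ is then a fractional ideal on $Y$. It contains $\cO_Y$, since $1$ is a trace locally on $X$. Let $\mathcal M\subseteq F_*\pi^*\omega_X^{1-p}$ be the inverse image of $\cO_Y$. Fujita's theorem for the kernel of the surjection $\mathcal M\to\cO_Y$ gives (h3).

The point of the next lemma is that $H$ does not depend on the section $s$.

\begin{lem}\label{lem:trace}
Let $M$ be a numerically trivial line bundle on $X_\kappa$, let $m\ge1$, and let $s\in H^0(X_\kappa,m(L+M))$ be non-zero. Then there is a power $q=p^e>m$ such that for every $r\ge1$,
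$$
V(1,M)\subseteq T_{er}\Bigl(s^{b_r}\cdot V(1,M)^{j_r-1}\cdot V\bigl(1,M-(q^r-1)K\bigr)\Bigr),
$$
where $b_r:=(q^r-1)/(q-1)$ and $j_r:=q^r-mb_r\ge1$.
\end{lem}
\begin{proof}
We work over $\kappa$. We first find $q=p^e>m$ such that
\begin{equation}\label{eq:onestep}
V(j,N)\subseteq T_e\Bigl(s\cdot V\bigl(qj-m,\ qN-mM-(q-1)K\bigr)\Bigr)
\end{equation}
for all $j\ge1$ and all numerically trivial $N$. Regard $s$ as a rational section on $Y$, and consider the fractional ideal $\mathfrak s:=s\cdot\cO_Y(-m(H+\pi^*M))$. Apply \eqref{eq:sfr} to the non-zero ideal $\pi_*(\mathfrak s\cap\cO_Y)$. We get an $e_1$ such that the image of $F^{e_1}_*(\mathfrak s\otimes\pi^*\omega_X^{1-p^{e_1}})$ under $T_{e_1}$ contains $\cO_Y$. The argument for (h3) then gives an integer $J>m$ such that \eqref{eq:onestep} holds with $e=e_1$ for all $j\ge J$ and all $N$. Choose $e_2$ with $p^{e_2}\ge J$. Applying (h3) $e_2$ times and then this inclusion, we obtain \eqref{eq:onestep} with $e=e_1+e_2$ for all $j\ge1$.

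Put $N_r:=j_rM-(q^r-1)K$. Then
$$
b_{r+1}=qb_r+1,\qquad j_{r+1}=qj_r-m,\qquad N_{r+1}=qN_r-mM-(q-1)K.
$$
By \eqref{eq:onestep} and induction on $r$, we have $V(1,M)\subseteq T_{er}(s^{b_r}\cdot V(j_r,N_r))$. It remains to factor $V(j_r,N_r)$ by (h2).
\end{proof}

\begin{prop}\label{prop:aut}
There is a point $x\in X(k)$ such that, for the orbit map $o:A\to X$, $a\mapsto ax$, the homomorphism $o^*:P(k)\to\Pic^0(A)$ has finite kernel.
\end{prop}
\begin{proof}\setcounter{step}{0}
We may assume that $P\ne0$. Choose a morphism $\iota:C\to P$ from a smooth projective curve whose image lies in no translate of a proper abelian subvariety. A general complete intersection curve has this property. Let $\kappa$ be an algebraic closure of $k(C)$, and choose $H$ and $L$ as above.

\begin{step}\label{st:setup}
We introduce some vector bundles on $C$. Let $\mathcal P$ be the pullback to $X\times C$ of a Poincar\'e bundle, and let $M$ be its restriction to $X_\kappa$. Put $\mathcal L:=L+\mathcal P$ and $\mathcal E_m:=f_*\mathcal L^m$, where $f:X\times C\to C$ is the projection. For $n\in\mathbb Z$, let
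$$
\mathcal W_n\subseteq f_*(\mathcal L\otimes\omega_X^n)
$$
be the direct image of the line bundle $H+\pi^*(\mathcal P+nK)$ on $Y\times C$. Its geometric generic fiber is $V(1,M+nK)$. All these sheaves commute with passing to covers of $C$, and we are free to twist $\mathcal P$ by a line bundle from $C$. So we may assume that there are subbundles $\mathcal V'\subset\mathcal V\subseteq\mathcal E_1$ as in Lemma~\ref{lem:HN} for $\mathcal U=\mathcal W_0$.

The classes $nK$ lie in a finite union $\Sigma$ of translates of $P$. By (h1) and cohomology and base change, the $\mathcal W_n$ are restrictions of a single vector bundle on $C\times\Sigma$. Hence there is a line bundle $\mathcal A$ on $C$ such that $\mathcal W_n\otimes\mathcal A$ is globally generated for every $n$. The properties of $\mathcal V$, $\mathcal V'$ and $\mathcal A$ persist on every further cover.
\end{step}

\begin{step}\label{st:degree}
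We show that every invertible subsheaf $\mathcal N\subseteq\mathcal E_m$ with $m\ge1$ has $\deg\mathcal N\le0$. Let $s$ generate the geometric generic fiber of $\mathcal N$, and take $q=p^e$ as in Lemma~\ref{lem:trace}. Since $mb_r+j_r=q^r$, multiplication and \eqref{eq:reltrace} give morphisms
$$
\mathcal N^{b_r}\otimes\mathcal V^{\otimes(j_r-1)}\otimes\mathcal W_{1-q^r}
\to f_*\bigl(\mathcal L^{q^r}\otimes\omega_X^{1-q^r}\bigr)\to F^{er*}\mathcal E_1.
$$
As $\mathcal W_0\subseteq\mathcal V$, Lemma~\ref{lem:trace} shows that the image of the composite contains $F^{er*}\mathcal W_0$ at the generic point. As $\mathcal W_0\not\subseteq\mathcal V'$, the induced morphism to $F^{er*}(\mathcal E_1/\mathcal V')$ is non-zero. By the choice of $\mathcal A$, we obtain a non-zero morphism
$$
(\mathcal N^{b_r}\otimes\mathcal A^{-1})\otimes\mathcal V^{\otimes(j_r-1)}\to F^{er*}(\mathcal E_1/\mathcal V').
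$$
Now \eqref{eq:hom} gives $b_r\deg\mathcal N\le\deg\mathcal A$. Letting $r\to\infty$, we get $\deg\mathcal N\le0$. The same proof applies on every cover of $C$.
\end{step}

\begin{step}\label{st:birational}
We construct a family of birational self-maps of $X$. Let $\mathcal B_m$ be the image of $\Sym^m\mathcal V\to\mathcal E_m$. It is a nef vector bundle. If its degree were positive, then by Riemann--Roch some Frobenius pullback of it would contain a line bundle of positive degree, contrary to Step~\ref{st:degree}. So $\mathcal B_m$ is numerically flat. By Lemma~\ref{lem:tannaka}, we may assume that the generic fiber of $\bigoplus_m\mathcal B_m$ is $B\otimes_kk(C)$. Put $Z:=\operatorname{Proj}B$.

On the generic fiber of $f$, the linear system $\mathcal V$ contains $\mathcal W_0$, which embeds $X^\circ$ by (h1). Therefore, over a dense open subset $C^\circ\subseteq C$, it defines an open immersion
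$$
h:X^\circ\times C^\circ\to Z\times C^\circ\qquad\text{with}\qquad h^*\cO_Z(1)\cong\mathcal L.
$$
Pick $c_0\in C^\circ(k)$, and consider the birational self-map $g':=h_{c_0}^{-1}\circ h$ of $X\times C^\circ$ over $C^\circ$. By Lemma~\ref{lem:bir}~(1), it is an isomorphism between open subsets whose fibers over a general point $c\in C^\circ(k)$ are big. Fix such a $c$, and put
$$
g:=(g'_c)^{-1}\circ g'=h_c^{-1}\circ h.
$$
Then $g$ is defined on an open subset $U\subseteq X\times C^\circ$ such that $U_c$ is big in $X$, and $g$ is the identity on $U_c$. By Lemma~\ref{lem:bir}~(1) again, $g^*\mathcal L_c\cong\mathcal L$ on a big open subset of the generic fiber of $f$.
\end{step}

\begin{step}\label{st:surj}
We show that the homomorphism of abelian varieties
$$
\lambda:A\to P,\qquad a\mapsto a^*\mathcal L_c-\mathcal L_c
$$
is surjective. Let $(D,\mathfrak n)$ be the completed local ring of $C$ at $c$. For each $n$, the map $g$ induces an automorphism of $U_c\times\Spec D/\mathfrak n^n$ that is the identity on the underlying space. Since the direct image of $\cO_{U_c}$ on $X$ is $\cO_X$, it extends uniquely to $X\times\Spec D/\mathfrak n^n$. These extensions define a point $\gamma\in\Aut_X(D)$ specializing to the identity. As $D$ is reduced, $\gamma\in A(D)$.

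The morphisms $\gamma$ and $g$ from the integral scheme $U\times_C\Spec D$ to $X$ agree on every infinitesimal neighborhood of $U_c$, so they are equal. Hence $\gamma^*\mathcal L_c\cong\mathcal L$ over the fraction field of $D$. In other words, the generic point of $\iota(C)-\iota(c)$ lies in the abelian subvariety $\lambda(A)$. By the choice of $\iota$, we conclude that $\lambda(A)=P$.
\end{step}

\begin{step}
We finish the proof. Take $x\in X^\circ(k)$. By the rigidity lemma, an abelian subvariety of $A$ that fixes $x$ acts trivially on $X$. So the stabilizer of $x$ is finite, and $o$ is a finite morphism. The sections of $\mathcal L_c$ embed $X^\circ$, so $o^*\mathcal L_c$ is big, and hence ample, on $A$. Writing $t_a$ for translation by $a$, we have
$$
o^*\lambda(a)=t_a^*(o^*\mathcal L_c)-o^*\mathcal L_c.
$$
Thus $o^*\circ\lambda$ has finite kernel. Since $\lambda$ is surjective, $o^*$ also has finite kernel.\qedhere
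\end{step}
\end{proof}

\section{Proof of the main theorem}
Let $R$, $\fX=(X_m)_m$ and $X=X_0$ be as in Theorem~\ref{thm:main}, and keep the notation $A$ and $P$. Take $x$ as in Proposition~\ref{prop:aut} and lift it, by smoothness, to a section of $\fX$ over $R$.

The functors $\Aut_{X_m/R_m}$ and $\Pic_{X_m/R_m}$ are algebraic spaces locally of finite type \cite[\S\S6--7]{Art69}. They are nilpotent thickenings of $\Aut_X$ and $\Pic_X$, so they are schemes. Because of the section, there are compatible Poincar\'e bundles $\mathcal P_m$. Let $S$ be the inverse limit of the completed local rings of $\Pic_{X_m/R_m}$ at the origin. It is a complete Noetherian local $R$-algebra with the following property:
\begin{enumerate}
\item[($*$)] for a local homomorphism $R\to R'$ of complete Noetherian local rings, isomorphism classes of line bundles on $\fX_{R'}$ that are trivial on the special fiber correspond bijectively to local $R$-homomorphisms $S\to R'$.
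\end{enumerate}
Here we use that $X_m$ has only constant global functions after any base change, so that isomorphisms of line bundles at the finite levels can be chosen compatibly.

In the next three lemmas, $R$ is a discrete valuation ring with uniformizer $t$.

\begin{lem}\label{lem:lift}
Every $a\in A(k)$ of finite order prime to $p$ lifts to an automorphism of $\fX$ over $R$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the group generated by $a$. Suppose that its action on $X$ has been lifted to $X_m$. It is enough to lift this action to $X_{m+1}$.

Consider the pairs consisting of a flat $R_{m+1}$-scheme and an identification of its reduction with $X_m$. Their isomorphism classes form a torsor under $H^1(X,T_X)$. The group $\Gamma$ acts on this torsor by changing the identification, compatibly with its action on $H^1(X,T_X)$. The latter action is trivial, since it factors through the constant morphism $A\to\mathrm{GL}(H^1(X,T_X))$. So $\Gamma$ acts on the torsor by translations, through a homomorphism $\Gamma\to H^1(X,T_X)$. This homomorphism is zero because $p\nmid|\Gamma|$.

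Hence each element of $\Gamma$ lifts to an automorphism of $X_{m+1}$. The group of all lifts is an extension of $\Gamma$ by the $k$-vector space $H^0(X,T_X)$. It splits, again because $p\nmid|\Gamma|$.
\end{proof}

\begin{lem}\label{lem:group}
There is a flat proper formal group scheme $\fG=(G_m)_m$ over $R$ acting on $\fX$ such that $G_0$ is a closed subgroup scheme of $\Aut_X$ with $(G_0)_{\rm red}=A$.
\end{lem}
\begin{proof}
The identity component of $\Aut_{X_m/R_m}$ has reduced subscheme $A$, so it is proper by Lemma~\ref{lem:bir}~(2). These components form a proper formal group scheme $\mathfrak A$. Let $\fG\subseteq\mathfrak A$ be the closed formal subscheme defined by the coherent ideal of sections killed by a power of $t$. Then $\fG$ is flat over $R$, and every morphism to $\mathfrak A$ from a flat formal $R$-scheme factors through $\fG$. Applying this to the multiplication $\fG\times_R\fG\to\mathfrak A$, the inversion and the unit, we see that $\fG$ is a subgroup. Applying it to the sections given by Lemma~\ref{lem:lift}, we see that $G_0$ contains all points of $A$ of order prime to $p$. These are dense in $A$.
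\end{proof}

Let $\mathfrak o:\fG\to\fX$ be the orbit map of the chosen section. It restricts to $o$ on $A$.

\begin{lem}\label{lem:finite}
Up to isomorphism, there are only finitely many line bundles $\mathcal M$ on $\fX$ such that $\mathcal M|_X$ and $\mathfrak o^*\mathcal M$ are trivial.
\end{lem}
\begin{proof}
First, let $M\in P(k)$ be such that $o^*M$ is non-trivial. We claim that
\begin{equation}\label{eq:vanish}
H^0(G_0,\mathfrak o^*M)=0.
\end{equation}
Let $\mathcal I$ be the nilradical of $\cO_{G_0}$. The translation action of $A$ on $G_0$ preserves $\mathcal I$. So each $\mathcal I^i/\mathcal I^{i+1}$ is an $A$-equivariant coherent sheaf on $A$, and is therefore free. Thus $\mathfrak o^*M$ has a finite filtration with quotients $o^*M$. A non-trivial element of $\Pic^0(A)$ has no sections, which proves \eqref{eq:vanish}.

Put $P_m:=\Pic^0_{X_m/R_m}$. The projection $\rho:G_m\times_{R_m}P_m\to P_m$ is flat and proper by Lemma~\ref{lem:group}. By \cite[III, 7.7.6]{EGA}, there is a coherent sheaf $\mathcal Q_m$ on $P_m$, whose formation commutes with base change, such that
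$$
\rho_*(\mathfrak o^*\mathcal P_m\otimes\rho^*\mathcal F)\cong\mathcal Hom(\mathcal Q_m,\mathcal F)
$$
for every quasi-coherent sheaf $\mathcal F$ on $P_m$. By \eqref{eq:vanish} and Proposition~\ref{prop:aut}, the support of $\mathcal Q_0$ is finite.

Let $Q$ be the inverse limit of the completed stalks of the $\mathcal Q_m$ at the origin. It is a finite $S$-module, and $Q/tQ$ has finite length. Since $Q$ is $t$-adically complete, it is a finite $R$-module. Hence
$$
\overline S:=S/\operatorname{Ann}_S(Q)\subseteq\operatorname{End}_R(Q)
$$
is a finite $R$-algebra. In particular, there are only finitely many $R$-algebra homomorphisms $\overline S\to R$.

Now let $\mathcal M$ be as in the statement, and let $\xi:S\to R$ correspond to it by ($*$). For every $m$ we have
$$
\mathrm{Hom}_R(Q\otimes_{S,\xi}R,\,R_m)\cong H^0(G_m,\mathfrak o^*\mathcal M)\cong H^0(G_m,\cO_{G_m})\supseteq R_m.
$$
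The lengths of these modules are unbounded, so the finite $R$-module $Q\otimes_{S,\xi}R$ is not torsion. It is killed by $\xi(\operatorname{Ann}_S(Q))$, so this ideal is zero. Thus $\xi$ factors through $\overline S$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\setcounter{step}{0}
We write $\omega:=\omega_{\fX/R}$.

\begin{step}\label{st:special}
We show that $\omega_X$ is torsion. The action $\sigma:A\times X\to X$ defines an automorphism of $A\times X$ over $A$, which preserves the relative canonical bundle. So $\sigma^*\omega_X\cong\mathrm{pr}_X^*\omega_X$. Restricting to $A\times\{x\}$, we see that $o^*\omega_X$ is trivial. Some positive power of $\omega_X$ lies in $P(k)$, and hence in the finite group $\ker(o^*)$ of Proposition~\ref{prop:aut}. Thus $\omega_X^d\cong\cO_X$ for some $d>0$.
\end{step}

\begin{step}\label{st:dvr}
We treat the case where $R$ is a discrete valuation ring. The argument of Step~\ref{st:special}, applied to the action of $\fG$ on $\fX$, shows that $\mathfrak o^*\omega$ is pulled back from $R$. So it is trivial. Hence the line bundles $\omega^{dj}$ for $j\in\mathbb Z$ all belong to the finite set of Lemma~\ref{lem:finite}. Two of them are isomorphic, and so $\omega$ is torsion.
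\end{step}

\begin{step}
We treat the general case. For each minimal prime $\mathfrak p$ of $R$, choose an injective local homomorphism from $R/\mathfrak p$ to a complete discrete valuation ring $R'_{\mathfrak p}$ with algebraically closed residue field (see \cite[II, 7.1.7]{EGA}; if $R/\mathfrak p=k$, take $k[[t]]$). By Step~\ref{st:dvr}, there is a positive multiple $n$ of $d$ such that $\omega^n$ becomes trivial over every $R'_{\mathfrak p}$.

Let $\xi,\xi_0:S\to R$ correspond to $\omega^n$ and $\cO_{\fX}$ by ($*$). They agree modulo each $\mathfrak p$, and hence modulo the nilradical $I$ of $R$. So $\omega^n$ is trivial on $\fX_{R/I}$, and its class comes from $H^1(\fX,1+I\cO_{\fX})$. The ideal $I$ is nilpotent, and it is killed by a power of $p$ because $R[1/p]$ is reduced. Filtering by the subsheaves $1+I^i\cO_{\fX}$, we see that the sheaf of groups $1+I\cO_{\fX}$ is killed by $p^b$ for some $b$. We conclude that $\omega^{np^b}\cong\cO_{\fX}$.\qedhere
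\end{step}
\end{proof}

\end{document}
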